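\documentclass[10pt]{amsart}
\usepackage{amssymb}

\def\sE{{\mathfrak E}} \def\sH{{\mathfrak H}} \def\sL{{\mathfrak L}}
\def\sX{{\mathfrak X}} \def\sY{{\mathfrak Y}}
\def\dA{{\mathbb A}} \def\dB{{\mathbb B}} \def\dC{{\mathbb C}}
\def\dD{{\mathbb D}} \def\dR{{\mathbb R}}
\def\cM{{\mathcal M}} \def\cG{{\mathcal G}} \def\cK{{\mathcal K}}
\def\cB{{\mathcal B}}
\def\cmr{{\dC\setminus\dR}}
\def\oR{{\overline{\dR}}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Realization with an arbitrary linear term]
{Realization of Herglotz-Nevanlinna functions with an arbitrary linear term}
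\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every matrix-valued Herglotz-Nevanlinna function is shown to be a linear
fractional transformation of the transfer function of an $F_+$-minimal
scattering $F_+$-system. This removes the restriction on the linear term $Lz$
from the realization theorem of Belyi, Hassi, de~Snoo, and Tsekanovski\u{\i}.
The main operator can be taken bounded, whatever the support of the spectral
measure. For operator-valued functions the same holds when $L$ is boundedly
invertible, and it can fail when $L$ is only injective. If the graph inner
product may be replaced by an equivalent one, then every operator-valued
function is realizable. In that setting the admissible signature operators are
characterized, and for matrix-valued functions the least possible dimension of
$\ker F_+$ is determined.
\end{abstract}

\maketitle

\section{Introduction}

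Let $\sE$ be a Hilbert space. A Herglotz-Nevanlinna function in $\sE$ is a
holomorphic function $V$ on $\cmr$ whose values are bounded operators in $\sE$,
with $V(\bar z)=V(z)^*$ and $\IM V(z)\ge0$ for $z\in\dC_+$. Equivalently,
\begin{equation}\label{nev}
 V(z)=Q+Lz+\int_\dR\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\,d\Sigma(t),
\end{equation}
where $Q=Q^*$, $L\ge0$, and $d\Sigma$ is a nonnegative operator measure for which
$\int(1+t^2)^{-1}d\Sigma(t)$ is bounded. This paper concerns realizations of the form
\begin{equation}\label{real}
\begin{split}
 V(z)&=K^*(\RE\dA-zF)^{-1}K=i[W(z)+I]^{-1}[W(z)-I]J,\\
 W(z)&=I-2iK^*(\dA-zF)^{-1}KJ .
\end{split}
\end{equation}
Here $W$ is the transfer function of an $F_+$-system. Its main operator $\dA$
acts in a rigged Hilbert space $\sH_+\subset\sH\subset\sH_-$ and satisfies
$\IM\dA=KJK^*$, while $F=F_+$ is an orthogonal projection.

For $\dim\sE<\infty$ the following is known. The case of bounded $\dA$ and $F=I$
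is the classical theory of Brodski\u{\i} and Liv\v{s}ic \cite{Br}. Belyi and
Tsekanovski\u{\i} \cite{BT} treated rigged systems with $F=I$, which lead to the
conditions
\begin{equation}\label{BTcond}
 L=0,\qquad Qu=\int_\dR\frac{t\,d\Sigma(t)u}{1+t^2}\quad\text{whenever }
 \int_\dR(d\Sigma(t)u,u)<\infty .
\end{equation}
Hassi, de~Snoo, and Tsekanovski\u{\i} used a projection $F$ to realize all
functions with compactly supported $d\Sigma$ \cite{HST}, and posed the problem of
realizing an arbitrary matrix-valued function \cite{HSTp}. The closest result is
due to Belyi, Hassi, de~Snoo, and Tsekanovski\u{\i}
\cite[Theorems 4.1 and 4.2]{BHST}: a scattering system ($J=I$) exists if $L=0$ or
$L$ is invertible. For other $L$ they obtained only an impedance system, that is,
the first equality in \eqref{real}. The monograph \cite{ABT} gives a systematic
account of the subject.

One point in the definition needs attention. In \cite{BHST} the projection $F$
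must be orthogonal both in $\sH$ and in $\sH_+$, and $\sH_+$ carries a graph
inner product determined by $\dA$. The constructions there, in which
$\dim\ker F$ is $2\dim\sE$ or $3\dim\sE$, give $\sH_+$ the inner product of an
orthogonal sum instead. The difference matters: by Proposition~\ref{ex2} there
is a scalar function with $L=1$ for which the definition as stated forces
$\dim\ker F=\infty$. The name \emph{$F_+$-system} will be reserved for the
definition as stated. A system will be called \emph{weak} if an equivalent inner
product in $\sH_+$ is allowed. The following results are proved.

\begin{enumerate}
\item Every matrix-valued Herglotz-Nevanlinna function, with no condition on $L$,
is realized by an $F_+$-minimal scattering $F_+$-system with a bounded main
operator. So is every operator-valued function with invertible $L$
(Theorem~\ref{main}). If $\dim\sE=\infty$, invertibility cannot be weakened to
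injectivity (Proposition~\ref{ex3}).
\item For arbitrary $\sE$, a weak system with a prescribed $J$ exists if and only
if $I+iV(z)J$ is invertible at one nonreal point. This always holds for $J=I$
(Theorem~\ref{weak}).
\item For $\dim\sE<\infty$ the least value of $\dim\ker F$ among weak scattering
systems is
\[
 \dim(\ran L+\ran V_\infty)+\dim\ker V(i)\le\dim\sE ,
\]
where $V_\infty$ measures the failure of the second condition in \eqref{BTcond}.
The least value is also found for every other admissible $J$
(Theorem~\ref{least}). Controllable weak scattering realizations are unique up to
congruence (Theorem~\ref{unique}).
\end{enumerate}

Other classes of systems are known to realize all operator-valued
Herglotz-Nevanlinna functions. See Ball and Staffans \cite{BS}, the boundary
relations of Derkach, Hassi, Malamud, and de~Snoo \cite{DHMS}, and the Schur
complements of unbounded pencils of Ball and Kaliuzhnyi-Verbovetskyi \cite{BK},
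who build on \cite{ATY}. The model $\cM$ of Section~2 is the minimal boundary
relation of \cite{DHMS} in spectral form. The construction in Section~3 combines
the dilation of Halmos \cite{Ha} with a fixed point argument for a feedback
operator.

\section{Some preliminaries}

The bounded operators from $\sH_1$ to $\sH_2$ are denoted by $[\sH_1,\sH_2]$.
``Invertible'' means having a bounded, everywhere defined inverse.

Let $A$ be a closed symmetric operator in $\sH$, not necessarily densely defined.
Let $P$ be the orthogonal projection onto the closure of $\dom A$, and let $A^*$
be the adjoint of $A:\ran P\to\sH$. The space $\sH_+=\dom A^*$ has the inner product
\[
 (x,x')_+=(x,x')+(A^*x,A^*x').
\]
Its anti-dual is $\sH_-\supset\sH$, and the duality is also written
$(\cdot,\cdot)$. The \emph{quasi-kernel} of $\dB\in[\sH_+,\sH_-]$ is its
restriction to $\{x:\dB x\in\sH\}$.

Let $F\in[\sH_+,\sH_+]$ and $K\in[\sE,\sH_-]$. The set $\rho(\dB,F,K)$ consists of
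the $z\in\dC$ for which $\dB-zF$ is injective, its range contains $\sH+\ran K$,
and its inverse on this subspace is continuous from the norm of $\sH_-$ to that
of $\sH$. For such $z$ the closed graph theorem gives
$(\dB-zF)^{-1}\in[\sH,\sH_+]$ and $(\dB-zF)^{-1}K\in[\sE,\sH_+]$.

The next definition is \cite[Definition 2.2]{BHST}, without the assumption
$\dim\sE<\infty$.

\begin{definition}\label{sys}
Let $\dA\in[\sH_+,\sH_-]$ and $\dD=\RE\dA=\frac12(\dA+\dA^*)$. The collection
$\Theta=(\dA,F,K,J)$ is an \emph{$F_+$-system} if:
\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item there is a closed densely defined operator $T$ in $\sH$ with
$-i\in\rho(T)$, $T\cap T^*=A$, $T\subset\dA$, $T^*\subset\dA^*$, and the
quasi-kernel $\widehat A$ of $\dD$ is self-adjoint in $\sH$;
\item $J=J^*=J^{-1}$ in $\sE$, $K\in[\sE,\sH_-]$ is injective, and
$\dA-\dA^*=2iKJK^*$;
\item $F$ is an orthogonal projection in $\sH$ and $F\sH_+\subset\sH_+$;
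\item the sets $\rho(\dA,F,K)$ and $\rho(\dD,F,K)$ are open, and complex
conjugation maps them into $\rho(\dA^*,F,K)$ and $\rho(\dD,F,K)$, respectively;
\item $F$ is orthogonal also with respect to $(\cdot,\cdot)_+$.
\end{enumerate}
If (i)--(iv) hold, $\Theta$ is a \emph{weak system}. It is \emph{$F_+$-minimal}
if $A$ has no nonzero reducing subspace in $\ran F$ on which it is self-adjoint.
\end{definition}

In a weak system $F$ is orthogonal for the equivalent norm
$(\|Fx\|_+^2+\|(I-F)x\|_+^2)^{1/2}$. Put $x_z=(\dD-zF)^{-1}K$. The system
\emph{realizes} $V$ if $\rho(\dA,F,K)\cap\rho(\dD,F,K)$ is nonempty and
$V(z)=K^*x_z$ at its nonreal points. At these points the resolvent identity gives
\begin{equation}\label{WV}
 [I+W(z)][I+iV(z)J]=[I+iV(z)J][I+W(z)]=2I,
\end{equation}
as in \cite[Theorem 2.4]{BHST}, and hence \eqref{real} holds.

\begin{lemma}\label{struct}
Let a weak system realize some function, and put
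$\cG=\{\{x,h\}\in\sH_+\times\sH:\dD x-h\in\ran K\}$. Then:
\begin{enumerate}
\def\labelenumi{\rm(\alph{enumi})}
\item $T$ is the quasi-kernel of $\dA$, and $A$ is the restriction of
$\widehat A$ to $\dom\widehat A\cap\ker K^*$;
\item $A^*x=Ph$ for $\{x,h\}\in\cG$;
\item the graph of $A^*$ lies in the closure of $\cG$ in $\sH\times\sH$, and in
$\cG$ itself if $\dim\sE<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dA x=h\in\sH$, then $(h,x')=(x,T^*x')$ for $x'\in\dom T^*$, so $Tx=h$.
Likewise $T^*$ is the quasi-kernel of $\dA^*$. Since $\ker KJK^*=\ker K^*$, (a)
follows. For $a\in\dom A$ and $\{x,h\}\in\cG$ one has $(x,Aa)=(\dD x,a)=(h,a)$,
which gives (b).

Let $\{a,b\}$ belong to the adjoint relation $\cG^*$. As
$\widehat A\subset\cG$, one has $b=\widehat Aa$. Testing against
$\{x_zu,zFx_zu\}\in\cG$ gives $K^*a=0$. Thus $\cG^*\subset A$, and the closure
$\cG^{**}$ contains the graph of $A^*$. By (b), the first components of a Cauchy
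sequence in $\cG$ converge in $\sH_+$. Hence $\cG$ is closed when $\ran K$ is.
\end{proof}

Next a model of $V$ is described. On the one-point compactification
$\oR=\dR\cup\{\infty\}$ put $d\mu=(1+t^2)^{-1}d\Sigma$, $\mu(\{\infty\})=L$, and
\[
 c(t)=(1+t^2)^{-1/2},\quad s(t)=tc(t),\quad c(\infty)=0,\quad s(\infty)=1 .
\]
Then \eqref{nev} reads
\begin{equation}\label{kz}
 V(z)=Q+\int_\oR k_z\,d\mu,\qquad
 k_z=\frac{c+zs}{s-zc}=z+\frac{1+z^2}{t-z}.
\end{equation}
The functions $k_z$, $z\in\cmr$, span a dense subspace of $C(\oR)$, and
$k_{\pm i}=\pm i$. By Naimark's theorem $\mu=\gamma^*E\gamma$, where $E$ is a
spectral measure in a Hilbert space $\sL$, $\gamma\in[\sE,\sL]$, and the vectors
$E(\Delta)\gamma u$ are total in $\sL$. A bounded Borel function $\varphi$ will
also stand for the operator $\int\varphi\,dE$.

Let $\cM$ be the closed subspace of all
$m=(f,g,u,y)\in\sL\oplus\sL\oplus\sE\oplus\sE$ with
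\begin{equation}\label{M}
 sf-cg=\gamma u,\qquad y=Qu+\gamma^*(cf+sg).
\end{equation}
Put $\gamma_z=(s-zc)^{-1}\gamma$ and $m_zu=(\gamma_zu,z\gamma_zu,u,V(z)u)$.

\begin{lemma}\label{model}
{\rm(a)} A quadruple $(f,g,u,y)$ belongs to $\cM$ if and only if
\begin{equation}\label{green}
 (g,f')+(u,y')=(f,g')+(y,u')\quad\text{for all }(f',g',u',y')\in\cM .
\end{equation}

{\rm(b)} Given $z\in\cmr$, $\ell\in\sL$, and $u\in\sE$, there is exactly one
$(f,g,u,y)\in\cM$ with $g-zf=\ell$. It has $y=V(z)u+\gamma_{\bar z}^*\ell$, and
it equals $m_zu$ when $\ell=0$.

{\rm(c)} If an open set $\Omega\subset\cmr$ meets both half-planes, then the
vectors $m_zu$, $z\in\Omega$, are total in $\cM$, and the vectors $\gamma_zu$,
$z\in\Omega$, are total in $\sL$.
\end{lemma}

\begin{proof}
The space $\cM$ is parametrized isomorphically by $(h,u)\in\sL\oplus\sE$ through
\[
 f=ch+s\gamma u,\qquad g=sh-c\gamma u,\qquad y=Qu+\gamma^*h.
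\]
For the parameters $(h',0)$ and $(0,u')$, identity \eqref{green} turns into the
two equations \eqref{M}. This proves (a). For (b), substitute $g=zf+\ell$ in
\eqref{M}. The first equation gives $f=(s-zc)^{-1}(c\ell+\gamma u)$, and the
second gives $y$.

In (c) one may assume $\Omega=\cmr$, by analyticity. The parameters of $m_zu$ are
$(k_z\gamma u,u)$. Their span contains $(0,u)$, as the values $z=\pm i$ show.
Hence it contains all $(k_z\gamma u,0)$ and is dense. A vector $\ell$ orthogonal
to all $\gamma_zu$ is therefore orthogonal to all $ch+s\gamma u$. Then
$\ell=E(\{\infty\})\ell$ and $\gamma^*\ell=0$. So $\ell$ is orthogonal to all
$E(\Delta)\gamma u$, and $\ell=0$.
\end{proof}

In particular,
\begin{equation}\label{gram}
 V(z)-V(w)^*=(z-\bar w)\gamma_w^*\gamma_z .
\end{equation}
Hence $\ker\IM V(z)=\ker\gamma$ and $\ker V(z)=\ker\gamma\cap\ker Q$ for all
$z\in\cmr$. Also, the invertibility of $\IM V(z)$ does not depend on $z$.

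The following proposition shows that every realization contains the model.

\begin{proposition}\label{embed}
Let a weak system realize $V$. There are an isometry $U:\sL\to\ran F$ and an
operator $\Xi\in[\cM,\sH_+]$ such that for $m=(f,g,u,y)\in\cM$
\begin{equation}\label{Xi}
 F\Xi m=Uf,\qquad \dD\Xi m=Ug+Ku,\qquad K^*\Xi m=y .
\end{equation}
In particular, $x_zu=\Xi m_zu$ for all nonreal $z\in\rho(\dD,F,K)$.
\end{proposition}

\begin{proof}
Since $\dD=\dD^*$, for $z,w\in\rho(\dD,F,K)$ one has
\[
 K^*x_z-(K^*x_w)^*=(z-\bar w)(Fx_w)^*Fx_z .
\]
The case $w=\bar z$ shows that $K^*x_z=V(z)$ on an open set $\Omega\subset\cmr$
which meets both half-planes. Shrink $\Omega$ so that it still meets both and
contains no pair of conjugate points. By \eqref{gram} and Lemma~\ref{model}(c),
the rule $U\gamma_zu=Fx_zu$, $z\in\Omega$, defines an isometry on $\sL$. Fix
$z_0\in\Omega$ and put
\[
 \Xi m=(\dD-z_0F)^{-1}\big(U(g-z_0f)+Ku\big).
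\]
This operator is bounded, and $\Xi m_zu=x_zu$ for $z\in\Omega$. Thus \eqref{Xi}
holds on a total subset of $\cM$, and so on all of $\cM$.
\end{proof}

\section{Impedance realizations}

In the constructions the rigging is chosen first, and the symmetric operator is
identified afterwards.

\begin{definition}
Let $\sX$ be a Hilbert space embedded continuously and densely in $\sH$, with
anti-dual $\sX'\supset\sH$. Let $\dD=\dD^*\in[\sX,\sX']$ and $K\in[\sE,\sX']$,
and let $F$ be an orthogonal projection in $\sH$ with $F\sX\subset\sX$. The
triple $(\dD,F,K)$ is a \emph{node} if $\dD\pm iI$ and all $\dD-zF$, $z\in\cmr$,
are bijections of $\sX$ onto $\sY=\sH+\ran K$. Its \emph{impedance} $V$ and the
auxiliary operator $Z$ are
\[
 V(z)=K^*(\dD-zF)^{-1}K,\qquad Z=K^*(\dD+iI)^{-1}K .
\]
The node is \emph{bounded} if $\sX=\sH$. In that case $\dD$ is written $D$, and
$P$ denotes the orthogonal projection onto $\ker K^*$. A bounded node is
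\emph{orthogonal} if $K$ is injective and $F$ commutes with $DPD$.
\end{definition}

For linear maps $a$ and $b$, the map $I+ab$ is bijective exactly when $I+ba$ is.
Hence for $Y\in[\sE,\sE]$ and $z\in\cmr$,
\begin{equation}\label{pert}
 \dD+KYK^*-zF:\sX\to\sY\ \text{ is bijective}\iff I+V(z)Y\ \text{ is invertible}.
\end{equation}
In this case $K^*(\dD+KYK^*-zF)^{-1}K=(I+V(z)Y)^{-1}V(z)$. The same statements
hold with $-zF$ and $V(z)$ replaced by $iI$ and $Z$.

Suppose that a bounded node $(D,F,K)$ has the impedance $-M(z)^{-1}$. Let $R=R^*$
be invertible, let $Y=Y^*$ be such that $M+Y$ is invertible on $\cmr$, and let
$\varrho>0$. Then the nodes
\begin{equation}\label{ops}
 (D,F,KR^{-1}),\qquad (D-KYK^*,F,K),\qquad(\varrho D,F,\sqrt\varrho K)
\end{equation}
correspond in the same way to $RM(z)R$, $M(z)+Y$, and $M(z/\varrho)$. Since
$PK=0$, the first two operations leave $DPD$ unchanged. The third multiplies it
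by $\varrho^2$.

Fix $\chi\in C^\infty(\dR)$ with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$, and
$\chi=0$ off $[-2,2]$. For $0<\delta\le\frac12$ put $\psi(t)=t\chi(t/\delta)$ and
$\psi(\infty)=0$. Then $|\psi|\le2\delta\le1$.

\begin{lemma}\label{basic}
For every measure $\mu$ as in \eqref{kz}, the function $\int(k_z+\psi)\,d\mu$ is
the impedance of a bounded node in which $F$ commutes with $DPD$ and
$DPD\ge\frac12\delta^2(I-F)$.
\end{lemma}

\begin{proof}
Let $p=(1+t\psi)^{1/2}$, with $p(\infty)=1$. Put $\lambda=ps$, $b=pc\in[0,1]$, and
$b'=(1-b^2)^{1/2}$. Let $E_1=E([-\delta,\delta])$ and $E_2=I-E_1$. In
$\sH=E_1\sL\oplus E_2\sL\oplus E_2\sL$ define
\[
 D=\begin{pmatrix}t&0&0\\0&\lambda b&\lambda b'\\0&\lambda b'&-\lambda b\end{pmatrix},\quad
 F=\begin{pmatrix}I&0&0\\0&I&0\\0&0&0\end{pmatrix},\quad
 K=\begin{pmatrix}pE_1\gamma\\pbE_2\gamma\\pb'E_2\gamma\end{pmatrix}.
\]
For $|t|\le\delta$ one has $p^2/(t-z)=k_z+t=k_z+\psi$. On the rest of $\oR$ the
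lower $2\times2$ block of $D-zF$ has the bounded inverse
\[
 \frac1{p^2s(s-zc)}\begin{pmatrix}\lambda b&\lambda b'\\\lambda b'&z-\lambda b\end{pmatrix}.
\]
Its quadratic form at the vector $(pb,pb')$ is
\[
 \frac{\lambda b+z(1-b^2)}{s(s-zc)}=\frac{(p^2-1)c}{s}+\frac{c+zs}{s-zc}=\psi+k_z .
\]
This gives the impedance. For $n=(0,0,\ell)\in\ker F$ one has $K^*Dn=0$, so that
$DPDn=D^2n=(0,0,\lambda^2\ell)$. Thus $\ker F$ reduces $DPD$. Finally,
$\lambda^2\ge s^2\ge\delta^2/2$ off $[-\delta,\delta]$.
\end{proof}

In Lemma~\ref{basic} the constant term $\int\psi\,d\mu$ is dictated by the
measure. Adding a further block to correct it would in general destroy the
commutation of $F$ and $DPD$. The correction is therefore made by the second
operation in \eqref{ops}. This operation also changes the measure, which leads
to a fixed point problem.

\begin{proposition}\label{fixed}
Assume that $\dim\sE<\infty$ and $\IM V(i)$ is invertible, or that $L$ is
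invertible. Then for every $r>0$ the function $V$ is the impedance of an
orthogonal node with $DPD\ge r^2(I-F)$.
\end{proposition}

\begin{proof}
In both cases $\IM V(z)$ is invertible on $\cmr$. For $\varrho>0$ write
$-V(i\varrho)^{-1}=Y+iR^2$, with $Y=Y^*$ and $R\ge0$ invertible. Then
\[
 -V(\varrho z)^{-1}=RM(z)R+Y,
\]
where $M$ is a Herglotz-Nevanlinna function with $M(i)=iI$. Let $\cB$ be the set
of self-adjoint contractions in $\sE$. For $X\in\cB$ let $Q_X$ and $\mu_X$ be the
data \eqref{kz} of $V_X=-(M+X)^{-1}$. Evaluation at $z=i$ gives
\[
 Q_X=-X(I+X^2)^{-1},\qquad \mu_X(\oR)=(I+X^2)^{-1}.
\]
Since $|\psi|\le1$, the formula
\[
 \Psi(X)=-(I+X^2)^{1/2}\Big(\int\psi\,d\mu_X\Big)(I+X^2)^{1/2}
\]
defines a map of $\cB$ into itself.

Suppose that $\Psi(X)=X$. Then $Q_X=\int\psi\,d\mu_X$, so Lemma~\ref{basic}
provides a node with impedance $V_X$. Its operator $K$ is injective because
$V_X(i)$ is. Since
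\[
 -V(\varrho z)^{-1}=R(M(z)+X)R+(Y-RXR),
\]
the operations \eqref{ops} lead to an orthogonal node with impedance $V$ and
$DPD\ge\frac12\varrho^2\delta^2(I-F)$. It remains to find one $\delta$ for which
$\Psi$ has a fixed point for all large $\varrho$.

Let $\dim\sE<\infty$. The integrals $\int k_z\,d\mu_X=V_X(z)-Q_X$ are continuous
in $X$, and $\mu_X(\oR)\le I$. As the $k_z$ are total in $C(\oR)$, the map $\Psi$
is continuous. Brouwer's theorem gives a fixed point for all $\delta$ and $\varrho$.

Now let $L$ be invertible. There are $0<\alpha\le\beta$ with
$\IM V(iv)\ge\alpha vI$ and $\|V(iv)\|\le\beta v$ for $v\ge1$. Let
$\delta\le\alpha/(4\beta)$ and $\varrho\ge1/\delta$. Then $\|Y\|$ and $\|R\|^2$
are at most $1/(\alpha\varrho)$. The identity
\[
 V_X(z)=RV(\varrho z)\big[I+(Y-RXR)V(\varrho z)\big]^{-1}R
\]
therefore gives $\|V_X(i\delta)\|\le2\beta\delta/\alpha\le1$. Below, the constants
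$C_j$ depend only on $\chi$. Formula \eqref{kz}, applied to $V_X(\delta z)$, gives
$\|V_X(\delta z)\|\le C_1/\IM z$ for $|\RE z|\le2$ and $0<\IM z\le2$. In this region
\[
 H(z):=V_X(\delta z)-V_{X'}(\delta z)=V_X(\delta z)(X-X')V_{X'}(\delta z)
\]
satisfies $\|H(z)\|\le C_1^2\|X-X'\|/(\IM z)^2$ for $X,X'\in\cB$.

Put $\phi(t)=t\chi(t)/(1+\delta^2t^2)$. Its $C^3$-norm is bounded independently
of $\delta$. By Stieltjes inversion, with convergence in the weak operator topology,
\[
 \int\psi\,d\mu_X-\int\psi\,d\mu_{X'}
 =\frac{\delta^2}{\pi}\lim_{\eta\downarrow0}\IM\int\phi(t)H(t+i\eta)\,dt .
\]
The last integral is estimated by the standard device of
\cite[Theorem 3.1.11]{Ho}. For $0<\eta\le1$ and $0\le v\le1$ put
\[
 \Gamma(v)=\int\big(\phi+iv\phi'-\tfrac12v^2\phi''\big)(t)\,H(t+iv+i\eta)\,dt .
\]
Integration by parts gives
$\Gamma'(v)=\frac i2v^2\int\phi'''(t)H(t+iv+i\eta)\,dt$. Thus $\Gamma(1)$ and
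$\Gamma'(v)$ have norm at most $C_2\|X-X'\|$, and
$\|\Gamma(0)\|\le2C_2\|X-X'\|$.

The map $X\mapsto\int\psi\,d\mu_X$ therefore has Lipschitz constant at most
$C_2\delta^2$, and it is bounded by $2\delta$. The map $X\mapsto(I+X^2)^{1/2}$ is
bounded and Lipschitz on $\cB$. So $\Psi$ has Lipschitz constant at most
$C_3\delta$. For small $\delta$, Banach's theorem gives a fixed point for every
$\varrho\ge1/\delta$.
\end{proof}

\begin{theorem}\label{imp}
Assume that $\dim\sE<\infty$ or that $L$ is invertible. Then $V$ is the impedance
of orthogonal nodes for which $\|Z-V(-i)\|$ is arbitrarily small.
\end{theorem}

\begin{proof}
First let $\IM V(i)$ be invertible, and take the node of Proposition~\ref{fixed}.
Put $x=(D+iI)^{-1}Ku$ and $x'=(D-iF)^{-1}Ku'$. Then
\[
 (Zu,u')=((D+iF)x,x')=(V(-i)u,u')-i((I-F)x,(I-F)x').
\]
Since $PDx=-iPx$ and $PDx'=iPFx'$,
\begin{align*}
 r^2\|(I-F)x\|^2&\le\|x\|^2=-\IM(Zu,u),\\
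 r^2\|(I-F)x'\|^2&\le\|Fx'\|^2=\IM(V(i)u',u').
\end{align*}
Hence $\|Z-V(-i)\|\le r^{-2}\|Z\|^{1/2}\|V(i)\|^{1/2}$, so that $Z\to V(-i)$ as
$r\to\infty$.

The assertion holds for the constant function $I$, with the nodes $(r^2I,0,rI)$.
It holds for the function $0$, with the nodes
\begin{equation}\label{zero}
 D=\begin{pmatrix}0&I\\I&0\end{pmatrix},\quad
 F=\begin{pmatrix}I&0\\0&0\end{pmatrix},\quad
 K=\begin{pmatrix}r^{-1}I\\0\end{pmatrix},
\end{equation}
for which $DPD=F$. It is preserved by orthogonal sums. It is also preserved by
the second operation in \eqref{ops}, which applies the continuous map
$S\mapsto(I-SY)^{-1}S$ to both $Z$ and $V(-i)$.

Now let $V$ be any matrix-valued function. Splitting off $\ker V(i)$, one may
assume that $V$ is invertible on $\cmr$. Then $M=-V^{-1}$ is a
Herglotz-Nevanlinna function, and its measure vanishes on $\ker\IM M(i)$. With
respect to this subspace and its complement, $M=((-I)\oplus M_1)+Y$, where
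$Y=Y^*$ and $\IM M_1(i)$ is invertible. The assertion holds for
$I\oplus(-M_1^{-1})$, and hence for $V$.
\end{proof}

\section{Realizations by $F_+$-systems}

The passage from nodes to systems rests on the next lemma. Throughout,
$J=J^*=J^{-1}$.

\begin{lemma}\label{crit}
Let $(\dD,F,K)$ be a node with impedance $V$ and injective $K$. Assume that the
node is bounded or that $\dim\sE<\infty$. If $I+iZJ$ is invertible, then
$\dA=\dD+iKJK^*$ defines a weak system, with $\sH_+=\sX$ up to equivalent norms.
Every nonreal $z$ lies in $\rho(\dD,F,K)$, and it lies in $\rho(\dA,F,K)$ if and
only if $I+iV(z)J$ is invertible. An orthogonal node gives an $F_+$-system.
\end{lemma}

\begin{proof}
For a bounded node take $T=\dA$. Then $A=T\cap T^*$ is the restriction of $D$ to
$\ker K^*$, and $A^*=PD$. Thus $\sH_+=\sH$ and $(x,x')_+=((I+DPD)x,x')$. The sets
in (iv) are ordinary resolvent sets of bounded pencils. Condition (v) says that
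$F$ commutes with $DPD$. All the assertions now follow from \eqref{pert}.

Let $\dim\sE<\infty$. By \eqref{pert} and its analogue at the point $i$, the
operators $\dA+iI$ and $\dA^*-iI$ are bijections of $\sX$ onto $\sY$. Let $T$ and
$T'$ be the quasi-kernels of $\dA$ and $\dA^*$. Then $(T+iI)^{-1}$ and
$(T'-iI)^{-1}$ are injective, defined on all of $\sH$, and adjoint to each other.
So they are bounded and have dense ranges. Hence $T$ is closed and densely
defined, $T^*=T'$, and $-i\in\rho(T)$. In the same way the quasi-kernel
$\widehat A$ of $\dD$ is self-adjoint. The operator $A=T\cap T^*$ is its
restriction to $\dom\widehat A\cap\ker K^*$.

If $x\in\sX$ and $\dD x=h+Ku$ with $h\in\sH$, then $(Aa,x)=(a,h)$ for
$a\in\dom A$. So $\sX\subset\dom A^*$. Conversely,
$\dom A^*=\dom\widehat A+\ran(A+iI)^\perp$, and
\[
 \ran(A+iI)^\perp=\{h\in\sH:K^*(\widehat A+iI)^{-1}h=0\}^\perp
 =(\dD-iI)^{-1}K\sE\subset\sX .
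\]
Thus $\sH_+=\sX$, and the norms are equivalent by the closed graph theorem.

It remains to treat the sets in (iv). Norm $\sY$ as the direct sum of $\sH$ and a
finite-dimensional space. The operators $\dD$, $\dA$, $\dA^*$, and $F$ are then
bounded from $\sX$ to $\sY$. It is claimed that for $\dB\in\{\dD,\dA,\dA^*\}$
\[
 z\in\rho(\dB,F,K)\iff\dB-zF\text{ and }\dB^*-\bar zF
 \text{ are bijections of $\sX$ onto $\sY$}.
\]
This claim and \eqref{pert} give (iv) and the remaining assertions.

If both operators are bijective, the required continuity follows from
\[
 ((\dB-zF)^{-1}h,g)=(h,(\dB^*-\bar zF)^{-1}g),\qquad h\in\sY,\ g\in\sH.
\]
Conversely, let $z\in\rho(\dB,F,K)$. Then $\dB-zF$ is bijective, so
$\dB^*-\bar zF$ is injective. For $g\in\sH$ the functional
$h\mapsto((\dB-zF)^{-1}h,g)$ is continuous in the norm of $\sH_-$. It therefore
equals $(h,x')$ for some $x'\in\sX$, and $(\dB^*-\bar zF)x'=g$. Thus
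$\dB^*-\bar zF$ is an injective Fredholm operator. It is a limit of the operators
$\dB^*-wF$, $w\in\cmr$, which are finite rank perturbations of bijections. Its
index is therefore zero, and it is bijective.
\end{proof}

\begin{theorem}\label{weak}
Let $V$ be a Herglotz-Nevanlinna function in an arbitrary Hilbert space $\sE$.
It is realized by a weak system with a prescribed operator $J$ if and only if
$I+iV(z)J$ is invertible for some $z\in\cmr$. This condition always holds for
$J=I$. The main operator can be taken bounded in $\sH$.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{WV}. For $J=I$ the condition holds because
$\RE(I+iV(z))\ge I$ on $\dC_-$.

For sufficiency, let $(D_1,F_1,K_1)$ be the node of Lemma~\ref{basic}. Put
$Q_1=Q-\int\psi\,d\mu$ and $a=\|Q_1\|+4$. The bounded node
\[
 D=D_1\oplus I_\sE\oplus(-I_\sE),\quad F=F_1\oplus0\oplus0,\quad
 Ku=\big(K_1u,(Q_1+aI)^{1/2}u,a^{1/2}u\big)
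\]
has impedance $V$, and $K$ is injective. Moreover,
$-\IM Z=K^*(D^2+I)^{-1}K\ge2I$. Hence $\RE(J+iZ)\ge I$, and $I+iZJ=(J+iZ)J$ is
invertible. Now apply Lemma~\ref{crit}.
\end{proof}

The next theorem, in which all of Definition~\ref{sys} is satisfied, is the
principal result.

\begin{theorem}\label{main}
Let $V$ be a Herglotz-Nevanlinna function of the form \eqref{nev}. Assume either
\begin{enumerate}
\def\labelenumi{\rm(\alph{enumi})}
\item $\dim\sE<\infty$, with $Q$, $L$, and $\Sigma$ arbitrary; or
\item $\sE$ is arbitrary and $L$ is invertible.
\end{enumerate}
Then $V$ is realized by an $F_+$-minimal scattering $F_+$-system whose main
operator is bounded in $\sH$. The equality
\[
 V(z)=i[W(z)+I]^{-1}[W(z)-I]
\]
holds at every nonreal point where $W$ is defined, and these points include all
of $\dC_-$. More generally, $V$ has such a realization \eqref{real} with any $J$
for which $I+iV(-i)J$ is invertible.
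\end{theorem}

\begin{proof}
Let $I+iV(-i)J$ be invertible, as it is for $J=I$. By Theorem~\ref{imp} there is
an orthogonal node with impedance $V$ for which $I+iZJ$ is invertible. The
largest $D$-invariant subspace of $\ran F\cap\ker K^*$ is closed and reduces $D$,
$F$, and $P$. Removing it leaves an orthogonal node with the same $V$ and $Z$. By
Lemma~\ref{crit} this node gives an $F_+$-system which realizes $V$, and
\eqref{real} holds wherever $I+iV(z)J$ is invertible.

Since $A$ is bounded, a reducing subspace on which $A$ is self-adjoint lies in
$\dom A=\ker K^*$ and is $D$-invariant. If it also lies in $\ran F$, it is zero
by construction.
\end{proof}

\section{Minimal realizations}

In this section $\dim\sE<\infty$. The notion of $F_+$-minimality places no
restriction on $\ker F$. To find the least dimension of this space, define
\[
 \sE_0=\Big\{u\in\ker L:\int_\dR(d\Sigma(t)u,u)<\infty\Big\},\qquad
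 V_\infty u=Qu-\int_\dR\frac{t\,d\Sigma(t)u}{1+t^2},\quad u\in\sE_0,
\]
and
\[
 \sE_*=\ran L+\ran V_\infty,\qquad \nu(V)=\dim\sE_*+\dim\ker V(i).
\]
In terms of the model,
\begin{equation}\label{Estar}
 \sE_*=\{y:(0,g,u,y)\in\cM\text{ for some }g,u\}.
\end{equation}
Indeed, the equation $-cg=\gamma u$ is solvable exactly when $u\in\sE_0$. Its
solutions are $g=-(1+t^2)^{1/2}\gamma u+g_\infty$ with
$g_\infty\in\ran E(\{\infty\})$. They give $y=V_\infty u+\gamma^*g_\infty$, and
$\gamma^*g_\infty$ runs through $\ran L$.

The pairs $\{u,y\}$ in \eqref{Estar} correspond to the forbidden relation of
Derkach and Malamud \cite{DM}. By \eqref{M}, the last component of every element
of $\cM$ is orthogonal to $\ker V(i)$. Hence $\nu(V)\le\dim\sE$.

\begin{theorem}\label{least}
Assume that $\det(I+iV(z)J)\ne0$ for some $z\in\cmr$, and put
$\kappa=\dim\ker(I+iJV(-i))$. Among the weak systems with the operator $J$ which
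realize $V$,
\[
 \min\dim\ker F=\max\{\nu(V),\kappa\}.
\]
In particular, for $J=I$ the minimum is $\nu(V)$.
\end{theorem}

\begin{proof}
\emph{The lower bound.} Let $N=\ker F$ in a given realization. By
\eqref{Estar} and \eqref{Xi}, $K^*(N\cap\sH_+)\supset\sE_*$. For $u\in\ker V(i)$
the vector $x=\Xi(0,0,u,0)$ lies in $N\cap\ker K^*$. It determines $u$, because
$\dD x=Ku$. Thus $\dim N\ge\nu(V)$.

Next, the map $u\mapsto\Xi m_{-i}u$ is injective and sends $\ker(I+iJV(-i))$ into
$\ker(\dA+iF)$. On the latter space $I-F$ is injective, since $\dA+iI$ is
injective by Lemma~\ref{struct}(a). Thus $\dim N\ge\kappa$.

\emph{A node with $\dim\ker F=\nu(V)$.} By forming an orthogonal sum with the
node \eqref{zero} on $\ker V(i)$, one may assume that $\ker V(i)=\{0\}$. Let
$\Pi$ be the orthogonal projection of $\sE$ onto $\sE_*$, and choose
$\varepsilon>0$ with $\varepsilon^2\|V(i)\|<1$. Define
\[
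 \sH=\sL\oplus\sE_*,\qquad F=I\oplus0,\qquad
 j:\cM\to\sH,\quad j(f,g,u,y)=(f,\varepsilon\Pi y).
\]
By \eqref{Estar}, $\ker j$ consists of the quadruples with $f=0$ and $y=0$. Give
$\sX=j\cM$ the norm of $\cM/\ker j$. By \eqref{Estar} again, $\sX$ contains
$0\oplus\sE_*$. So $F\sX\subset\sX$, and $\sX$ is dense in $\sH$ by
Lemma~\ref{model}(c). In view of \eqref{green}, the formulas
\begin{equation}\label{forms}
 (\dD jm,jm')=(g,f')+(u,y'),\qquad K^*jm=y
\end{equation}
define bounded operators $\dD=\dD^*$ and $K$. The operator $K$ is injective,
since $\ran K^*\supset\ran V(i)=\sE$.

For $n\in\sE_*$ one has $(0,n)=\varepsilon Kn$ in $\sX'$. Hence
$\sY=\sL+\ran K$, and
\begin{align*}
 (\dD-zF)jm&=(g-zf)+Ku,\\
 (\dD-zI)jm&=(g-zf)+K(u-z\varepsilon^2\Pi y).
\end{align*}
By Lemma~\ref{model}(b) the first operator maps $\sX$ onto $\sY$ for all
$z\in\cmr$. So does the second for $z=\pm i$, because
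$I-z\varepsilon^2\Pi V(z)$ is then invertible. Each of these operators is
injective, since the range of its adjoint contains $\sH$. Thus $(\dD,F,K)$ is a
node. It satisfies $(\dD-zF)^{-1}Ku=jm_zu$, so its impedance is $V$. As
$\IM Z\le0$, the operator $I+iZ$ is invertible, and Lemma~\ref{crit} completes
the proof for $J=I$.

\emph{General $J$.} Start from the node just obtained. If $\kappa>\nu(V)$, adjoin
to $\sH$ a space of dimension $\kappa-\nu(V)$ on which $\dD=I$, $F=0$, and
$K^*=0$. Now $N=\ker F\subset\sX$ has dimension $\max\{\nu(V),\kappa\}$. Put
$\dA=\dD+iKJK^*$. The spaces $\cK=\ker(\dA+iF)$ and $\cK'=\ker(\dA^*-iF)$ both
have dimension $\kappa$.

Choose an operator in $[\sH,N]$ which maps each of $\cK$ and $\cK'$ bijectively
onto the same subspace of $N$. Adding a small multiple of $I-F$ gives
$B\in[\sH,N]$ such that $B|_N$ is invertible and the form $(Bx,Bx')$ is
nondegenerate on $\cK\times\cK'$. For $\theta>0$ give $\sH$ the equivalent inner
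product
\[
 (Fx,Fx')+\theta(Bx,Bx'),
\]
and replace $F$ by the projection onto $\ker B$ along $N$. This projection is
orthogonal for the new inner product and leaves $\sX$ invariant. As a map into
$\sX'$ it coincides with $F$. The space $\sY$ is unchanged, and the identity
operator, as a map into $\sX'$, becomes $F+\theta B^*B$. For small $\theta$ one
thus obtains a node with impedance $V$ and the same kernel $N$.

By \eqref{pert} and Lemma~\ref{crit} it suffices to show that
$\dA+iF+i\theta B^*B$ is bijective for small $\theta$. For such $\theta$ it is
Fredholm of index zero. Suppose it annihilates unit vectors $x_k\in\sX$ for
values $\theta_k\downarrow0$. Since $\dA+iF$ is Fredholm, a subsequence converges
to a nonzero $x\in\cK$. Pairing the equations with $x'\in\cK'$ gives
$(Bx_k,Bx')=0$. Hence $(Bx,Bx')=0$ for all $x'\in\cK'$, contrary to the choice of $B$.
\end{proof}

The equality $\nu(V)=0$ means that \eqref{BTcond} holds and $\ker V(i)=\{0\}$.
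Thus the criterion of \cite{BT} appears as the case $F=I$ of
Theorem~\ref{least}; the condition on $\ker V(i)$ comes from the injectivity of $K$.

Call a weak system \emph{controllable} if the vectors $x_zu$, with $u\in\sE$ and
nonreal $z\in\rho(\dD,F,K)$, are total in $\sH_+$.

\begin{theorem}\label{unique}
A controllable weak scattering system realizing $V$ exists if and only if
$\ker V(i)=\{0\}$. Every such system has $\dim\ker F=\nu(V)$. For any two such
systems there is an invertible $G\in[\sH_+,\sH_+']$ with
\[
 G^*(\dA'-zF')G=\dA-zF\quad(z\in\dC),\qquad G^*K'=K .
\]
\end{theorem}

\begin{proof}
If $\ker V(i)=\{0\}$, the system defined by \eqref{forms} is controllable, by
Lemma~\ref{model}(c). Conversely, in a controllable system $\ran\Xi$ is dense in
$\sH_+$. Hence $\ran K^*\Xi=\ran K^*=\sE$. This range is orthogonal to
$\ker V(i)$, so $\ker V(i)=\{0\}$.

Next, $\ker\Xi=\ker j$. Indeed, $\Xi m=0$ implies $f=0$ and $y=0$. If $f=0$ and
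$y=0$, then $x=\Xi m$ satisfies $Fx=0$ and $(\dD x,\Xi m')=(x,Ug'+Ku')=0$ for all
$m'\in\cM$. So $\dD x=0$, and $x=0$ because $\dD-zF$ is injective for some $z$.

By Lemma~\ref{struct}(b), $\|f\|^2+\|PUg\|^2\le\|\Xi m\|_+^2$. By
Lemma~\ref{struct}(a), $I-P$ has finite rank. Thus $\Xi$ is bounded below on the
subspace where $u=y=0$ and $(I-P)Ug=0$. This subspace has finite codimension, so
$\ran\Xi$ is closed and equals $\sH_+$.

Consequently $jm\mapsto\Xi m$ is an isomorphism of $\sX$ onto $\sH_+$. By
\eqref{Xi} it carries $K^*$ and the forms of $\dD$ and $F$ in the model
\eqref{forms} to those of the given system. It maps $0\oplus\sE_*$ onto
$\ker F\cap\sH_+$, which is dense in $\ker F$. Hence $\dim\ker F=\nu(V)$. For two
systems, $G$ is one such isomorphism composed with the inverse of the other.
\end{proof}

\section{Examples}

The first example illustrates the theorems. The other two show the limits
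imposed by condition (v).

\subsection*{Example 1}
For $q\in\dR$ let
\[
 V(z)=\begin{pmatrix}z+i&1\\1&q\end{pmatrix},\qquad z\in\dC_+ .
\]
Here $L$ has rank one and $d\Sigma=\pi^{-1}L\,dt$ has unbounded support. The
scattering results of \cite{HST} and \cite{BHST} do not apply, but
Theorem~\ref{main} does. The space $\sE_0$ is spanned by $(0,1)$, and
$V_\infty(0,1)=(1,q)$. So $\nu(V)=1$ for $q=0$, and $\nu(V)=2$ otherwise.

\subsection*{Example 2}
Theorem~\ref{least} does not extend to systems satisfying (v). Let
\begin{equation}\label{exV}
 V(z)=z+1-\frac1{z+i},\qquad z\in\dC_+ .
\end{equation}
Then $Q=L=1$, $d\Sigma=dt/(\pi(1+t^2))$, and $\nu(V)=1$.

\begin{proposition}\label{ex2}
Every $F_+$-system realizing \eqref{exV} has $\dim\ker F=\infty$.
\end{proposition}

\begin{proof}
Suppose that $N=\ker F$ is finite-dimensional. Then $N\subset\sH_+$, since
$(I-F)\sH_+$ is dense in $N$. Define $\Lambda\ge0$ in $N$ by
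$(\Lambda n,n')=(A^*n,A^*n')$. By (v), $(A^*n,A^*x)=(\Lambda n,x)$ for all
$x\in\sH_+$. Together with Lemma~\ref{struct} this gives, for $n\in N$,
\[
 A^*n\in\dom A\subset\ker K^*,\qquad AA^*n=\Lambda n,\qquad
 \dD n=A^*n+K\varphi(n),
\]
where $\varphi$ is a linear functional. If $A^*n=0$, then $n=x_z\varphi(n)$ and
$U\gamma_z\varphi(n)=Fn=0$, so $n=0$. Thus $\Lambda$ is invertible.

Put $\tau=\Lambda^{-1}(I-F)A^*|_N$. The form
$(\Lambda^2\tau n,n')=(A^*n,AA^*n')$ is Hermitian. Hence $N$ is spanned by
eigenvectors of $\tau$ with real eigenvalues. Let $\tau n=\beta n$, and put
$x=n-\beta A^*n$ and $g=U^*A^*n$. Then
\[
 Fx=-\beta FA^*n,\qquad \dD x=FA^*n+K\varphi(n).
\]
The identity $(\dD x,\Xi m')=(x,\dD\Xi m')$ and Lemma~\ref{model}(a) show that
$(-\beta g,g,\varphi(n),K^*x)\in\cM$. Here $\sL=L^2(\mu)$ and $\gamma u$ is the
constant function $u$. So \eqref{M} gives
\[
 (1+\beta t)g(t)=-\varphi(n)(1+t^2)^{1/2}\ \text{ a.e.\ on }\dR,\qquad
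 \beta g(\infty)=-\varphi(n).
\]
If $\beta\ne0$, the first equation and $g\in L^2(\mu)$ force $\varphi(n)=0$. If
$\beta=0$, the second equation does. Consequently $\varphi=0$, and every function
in $U^*A^*N$ vanishes a.e.\ on $\dR$.

Let $e$ be the indicator function of $\{\infty\}$. Let $g_0=-(1+t^2)^{1/2}$ on
$\dR$, with $g_0(\infty)=0$. By \eqref{M}, both $(0,e,0,1)$ and $(e,g_0,1,1)$
belong to $\cM$. The vector $n_0=\Xi(0,e,0,1)$ lies in $N$, and
$Ue=\dD n_0=A^*n_0$. Hence $K^*Ue=0$. The vector $x=\Xi(e,g_0,1,1)$ equals $Ue+n$
with $n\in N$, and
\[
 \|A^*n\|^2=(x,\Lambda n)=(\dD x,A^*n)=(g_0,U^*A^*n)=0 .
\]
Thus $n=0$. Then $1=K^*x=K^*Ue=0$, a contradiction.
\end{proof}

\subsection*{Example 3}
The hypothesis on $L$ in Theorem~\ref{main}(b) cannot be dropped.

\begin{proposition}\label{ex3}
Let $L\ge0$ be injective. Then $V(z)=I+zL$ is realized by an $F_+$-system if and
only if $L$ is invertible.
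\end{proposition}

\begin{proof}
Sufficiency is part of Theorem~\ref{main}. For necessity, take the model with
$\sL=\sE$, $\gamma=L^{1/2}$, $c=0$, and $s=1$. For $u\in\sE$ the vector
$x=\Xi(L^{1/2}u,0,u,u)$ satisfies $\dD x=Ku$, so $A^*x=0$. By (v), the vector
$n=(I-F)x$ also satisfies $A^*n=0$.

By Lemma~\ref{struct}(b),(c) there are $n_k\to n$ in $\sH_+$, $h_k\to0$ in $\sH$,
and $u_k\in\sE$ with $\dD n_k=h_k+Ku_k$. Fix a nonreal $z\in\rho(\dD,F,K)$. Then
\[
 x_zu_k=n_k-(\dD-zF)^{-1}(h_k-zFn_k)\to n\quad\text{in }\sH_+ .
\]
Hence $V(z)u_k=K^*x_zu_k$ converges. Since $V(z)$ is invertible, $u_k$ tends to
some $u'$, and $n=x_zu'$. Now $\|L^{1/2}u'\|=\|Fn\|=0$, so $n=0$. It follows that
$\|x\|_+=\|Fx\|=\|L^{1/2}u\|$. Therefore
\[
 \|u\|=\|K^*x\|\le\|K^*\|\,\|L^{1/2}u\|,\qquad u\in\sE,
\]
and $L$ is invertible.
\end{proof}

Theorem~\ref{main} and Proposition~\ref{ex3} show that all Herglotz-Nevanlinna
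functions in $\sE$ are realized by scattering $F_+$-systems if and only if
$\dim\sE<\infty$. Two questions about condition (v) are not settled here. One is
which operator-valued functions with non-invertible $L$ admit it. The other is
whether, for $J\ne I$, the point $-i$ in Theorem~\ref{main} can be replaced by an
arbitrary nonreal point.

\end{document}
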